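\documentclass[11pt,leqno]{article}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{eg}[thm]{Example}

\newcounter{claim}
\newenvironment{proof}[1][]%
 {\noindent{\setcounter{claim}{0}\sc proof#1 --- }}{\hfill$\Box$\vspace{2ex}}
\newenvironment{claim}%
 {\refstepcounter{claim}\vspace{1ex}\noindent\textit{Claim \arabic{claim}: }\it}{\vspace{1ex}}
\newenvironment{proofclaim}{\noindent}{ This proves Claim~\arabic{claim}.\vspace{1ex}}

\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\prc}{\preccurlyeq}

\title{Lines and short geodesics in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

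\begin{abstract}
Chen and Chv\'atal conjectured that every metric space on $n$ points has at least $n$ lines or a line containing all its points. We prove the conjecture, for large $n$, for all metric spaces in which no geodesic has more than $c\sqrt n$ points, where $c>0$ is an absolute constant. These include all spaces with at most $c\sqrt n$ different distances.

More precisely, if every geodesic has at most $k$ points, then there are
$\Omega(\min\{n^{34/33},\,n^{3/2}/k,\,n^2/k^2\})$ lines. Matching constructions determine the least number of lines up to a constant factor for $n^{31/66}\le k\le n$. It follows that in any large counterexample to the conjecture, most points are covered by $O(\sqrt n)$ geodesics. For pseudometric betweennesses we prove the bound $\Omega(\min\{n,\,n^2/k^2\})$.
\end{abstract}

\section{Introduction}

A set of $n$ points in the plane that does not lie on one line spans at least $n$ lines. This is a special case of a theorem of De Bruijn and Erd\H{o}s \cite{DBE}. Since a line can be described by saying which points lie between which others, one can ask whether the statement survives in every metric space.

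For distinct points $a,b,c$ of a metric space $(V,\rho)$, write $[abc]$ if $\rho(a,b)+\rho(b,c)=\rho(a,c)$. We then say that $b$ is \emph{between} $a$ and $c$, and that the triple $\{a,b,c\}$ is \emph{collinear} with \emph{outer pair} $\{a,c\}$. Two distinct points $a$ and $b$ \emph{generate} the \emph{line}
\[
\ov{ab}=\{a,b\}\cup\{c:\{a,b,c\}\text{ is collinear}\},
\]
and a line equal to $V$ is \emph{universal}.

\begin{conj}\label{conj.cc} (Chen and Chv\'atal \cite{CC})
Every metric space on $n\ge2$ points has a universal line or at least $n$ lines.
\end{conj}

For spaces without a universal line, Aboulker, Chen, Huzhang, Kapadia and Supko \cite{ACHKS} proved the lower bound $\Omega(\sqrt n)$, and Huang \cite{Huang} raised it to $\Omega(n^{2/3})$. The history of the problem is told in \cite{Survey}. Much of the work on it restricts the distances that may occur:
\begin{itemize}
\item The conjecture is true when all positive distances are 1 or 2 (\cite{Chvatal}). When they are 1, 2 or 3, there are $\Omega(n^{4/3})$ lines (\cite{ChC,ACHKS}).
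\item A space with $w$ different distances has at least $n/(5w)$ lines (\cite{ACHKS}).
\item A space whose largest distance is $R$ times its smallest positive distance has $\Omega((n/R)^{2/3})$ lines (\cite{ChC}).
\item The metric space of a connected graph of diameter $D$ has $\Omega((n/D)^{4/3})$ lines (\cite{ACHKS}).
\end{itemize}

Each of these hypotheses limits the size of a geodesic. We write $[p_1p_2\dots p_t]$ if $[p_hp_ip_j]$ holds whenever $h<i<j$, and we call such a sequence of distinct points, or its underlying set, a \emph{geodesic}. In the last three items, a geodesic has at most $w$, $R+1$ and $D+1$ points respectively (zero counts as a distance). Our main theorem needs only a bound of this kind. All constants implied by $O$ and $\Omega$ in this paper are absolute.

\begin{thm}\label{thm.main}
If a metric space has $n\ge2$ points and none of its geodesics has more than $k$ points, then its number of lines is
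\[
\Omega\left(\min\left\{n^{34/33},\ \frac{n^{3/2}}{k},\ \frac{n^2}{k^2}\right\}\right).
\]
\end{thm}

The bound is best possible for $n^{31/66}\le k\le n$ (see Example~\ref{eg}). In this range the least number of lines has order $n^{3/2}/k$ up to $k=\sqrt n$ and order $n^2/k^2$ from there on. The theorem has the following immediate consequence.

\begin{cor}\label{cor.cc}
There are constants $c>0$ and $n_0$ such that every metric space on $n\ge n_0$ points whose geodesics have at most $c\sqrt n$ points has at least $n$ lines.
\end{cor}

So Conjecture~\ref{conj.cc} holds for large $n$ whenever one of $w$, $R+1$ and $D+1$ is at most $c\sqrt n$. In comparison, the bounds listed above in terms of $w$ and $R$ never reach $n$, and the one in terms of $D$ does so only for $D=O(n^{1/4})$. By applying the theorem to subspaces, we also show that most points of a large counterexample would lie on $O(\sqrt n)$ geodesics (Corollary~\ref{cor.cover}).

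We do not settle Conjecture~\ref{conj.cc}, nor do we improve the exponent $2/3$ for arbitrary metric spaces. Theorem~\ref{thm.main} allows universal lines, and for a statement of that kind the order $\sqrt n$ in Corollary~\ref{cor.cc} cannot be increased.

\medskip

Part of the proof makes no use of distances. A \emph{pseudometric betweenness} (\cite{BBC}) is a ternary relation $[abc]$ on distinct points such that $[abc]$ implies $[cba]$, $[abc]$ excludes $[bac]$, and $[abc]$ and $[acd]$ together imply $[abd]$ and $[bcd]$. The betweenness of a metric space is an example. Lines and geodesics are defined as before.

\begin{thm}\label{thm.pmb}
If a pseudometric betweenness has $n\ge2$ points and none of its geodesics has more than $k$ points, then it has $\Omega(\min\{n,\,n^2/k^2\})$ lines.
\end{thm}

In the absence of a universal line, a geodesic with $k$ points forces $k$ lines \cite[Lemma~2.2]{ACHKS}. Hence Theorem~\ref{thm.pmb} also yields Huang's bound $\Omega(n^{2/3})$, and does so for all pseudometric betweennesses.

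\medskip

We start from the classification in \cite{ACHKS} of two pairs of points that generate the same line. Instead of bounding the number of generating pairs for each line separately, we count coincidences $\ov{ab}=\ov{cd}$ over all lines at once, charging most of them to collinear triples. Section~\ref{sect.pairs} develops the tools. Theorem~\ref{thm.pmb} is proved in Section~\ref{sect.pmb} and Theorem~\ref{thm.main} in Section~\ref{sect.metric}. Section~\ref{sect.eg} contains the constructions.

\section{Pairs generating the same line}\label{sect.pairs}

Throughout Sections~\ref{sect.pairs}--\ref{sect.metric} we consider a pseudometric betweenness on a set $V$ of $n\ge2$ points, with $m$ lines, whose geodesics have at most $k$ points.

For a point $v$, define a partial order on $V\sm\{v\}$ by $y\prc_v z$ if $y=z$ or $[vyz]$. A chain in this order is a geodesic, so it has at most $k$ points. We call $y$ and $z$ \emph{opposite at $v$} if $[yvz]$. We use parts (a) and (b) of the next fact without comment.

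\begin{fact}\label{fact}
\begin{enumerate}[(a)]
\item If $[abc]$ and $[acd]$, or if $[abd]$ and $[bcd]$, then $[abcd]$.
\item If $[p_1\dots p_t]$ and $[p_izp_{i+1}]$, then $[p_1\dots p_izp_{i+1}\dots p_t]$.
\item If $y$ and $z$ are opposite at $v$ and $z'\prc_vz$, then $y$ and $z'$ are opposite at $v$. In particular, opposite points have no common lower bound under $\prc_v$.
\item If $[puy]$, $[puz]$ and $z\in\ov{py}$, then $y$ and $z$ are comparable under $\prc_u$.
\end{enumerate}
\end{fact}

Part (a) restates the axioms, and (b) and (c) follow from (a). For (d), the points $y$ and $z$ are not opposite at $p$, by (c). So if they are distinct, we may assume $[pyz]$, and then $[puyz]$.

Let $I(a,b)=\{x:[axb]\}$ be the \emph{interior} of the pair $\{a,b\}$, and let $O(a,b)=\{x:[xab]\text{ or }[abx]\}$. An \emph{edge} is a pair with empty interior. A \emph{parallelogram} is a 4-tuple $(a,b,c,d)$ with $[abc]$, $[bcd]$, $[cda]$ and $[dab]$. Its \emph{diagonals} are $\{a,c\}$ and $\{b,d\}$, and its other four pairs are its \emph{sides}.

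\begin{defi} (\cite{ACHKS})
Two distinct pairs that generate the same line are
\begin{itemize}
\item $\alpha$-related if their union is a geodesic;
\item $\beta$-related if they are edges and are opposite sides of a parallelogram;
\item $\gamma$-related if they are the diagonals of a parallelogram $(a,b,c,d)$ and $O(a,c)=O(b,d)=\emptyset$.
\end{itemize}
A $\gamma$-pair is a pair that is $\gamma$-related to some pair.
\end{defi}

\begin{lem}\label{lem.known} (\cite[Lemmas 6.1 and 6.6--6.8]{ACHKS})
\begin{enumerate}[(a)]
\item Three points that are pairwise opposite at a fourth point are not collinear.
\item Two distinct pairs generating the same line are $\alpha$-related, $\beta$-related or $\gamma$-related.
\item Two distinct $\gamma$-pairs generating the same line are disjoint and $\gamma$-related.
\item If $\{a,a'\}$, $\{u,u'\}$ and $\{z,z'\}$ are pairwise $\gamma$-related and $[azu]$, then $z'\notin\ov{au}$.
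\end{enumerate}
\end{lem}

We call a pair \emph{regular} if it is neither an edge nor a $\gamma$-pair. Thus $\{a,b\}$ is regular whenever $I(a,b)$ and $O(a,b)$ are both nonempty, and distinct regular pairs generating the same line are $\alpha$-related. A regular pair $\{p,q\}$ \emph{extends past $q$} if there is a point $q^+$ with $[pqq^+]$ such that $\{p,q^+\}$ is regular and $\ov{pq^+}=\ov{pq}$.

With suitable names, two $\alpha$-related pairs $\{a,b\}$ and $\{a',b'\}$ are in one of three positions. They are \emph{nested} if $[aa'b'b]$, where one common end is allowed. They are \emph{crossing} if $[aa'bb']$. They are \emph{consecutive} if $[aba'b']$, where $b=a'$ is allowed. The following lemma is close in spirit to Huang's analysis of crossing pairs in \cite{Huang}.

\begin{lem}\label{lem.chains}
Let $v$ be a point and $L$ a line.
\begin{enumerate}[(a)]
\item Two $\alpha$-related pairs with $v$ in their interiors can be written $\{a,b\}$ and $\{a',b'\}$ so that, under $\prc_v$, $a$ is comparable with $a'$ and $b$ with $b'$, and so that each of $a,a'$ is opposite at $v$ to each of $b,b'$.
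\item There are two chains of $\prc_v$ such that every regular pair that generates $L$ and has $v$ in its interior has one end in each chain.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consecutive pairs have disjoint interiors. If the pairs are nested, we insert $v$ into the inner one. If $[aa'bb']$, then $[aa'b']$ and $[a'vb']$ give $[aa'v]$, which with $[avb]$ gives $[aa'vb]$. Hence $[aa'vbb']$.

(b) Fix one such pair $\{a,b\}$, and name the ends of every other one as in (a). Consider two others, $\{a',b'\}$ and $\{a'',b''\}$. Since $b''$ is opposite to $a$ and $a'$ is comparable with $a$, Fact~\ref{fact}(c) rules out $a'\prc_vb''$. In the same way, $b$ rules out $b''\prc_va'$. Part (a), applied to these two pairs, now shows that $a'$ is comparable with $a''$ and $b'$ with $b''$.
\end{proof}

Part (b) of the next lemma was proved for graph metrics, in an asymptotic form, in \cite[Lemma~7.3]{ACHKS}.

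\begin{lem}\label{lem.sqrt}
Let $L$ be a line.
\begin{enumerate}[(a)]
\item Each point belongs to at most $2\sqrt m$ edges that generate $L$.
\item At most $2\sqrt m$ $\gamma$-pairs generate $L$.
\end{enumerate}
\end{lem}

\begin{proof}
In both parts it is enough to find $\binom g2$ distinct lines, where $g$ is the number of pairs in question.

(a) If $g$ edges containing $x$ generate $L$, then their other ends are pairwise opposite at $x$. By Lemma~\ref{lem.known}(a), no three of these ends are collinear, so their pairs generate distinct lines.

(b) Let $F$ be the union of the $g$ $\gamma$-pairs. For $z\in F$, let $z'$ be the point paired with $z$. By Lemma~\ref{lem.known}(c), all other points of $F$ are between $z$ and $z'$. Take $a,u\in F$ from different $\gamma$-pairs, and note that $a',u'\in O(a,u)$. Let $z\in F\sm\{a,a',u,u'\}$. If $[azu]$, then $z'\notin\ov{au}$ by Lemma~\ref{lem.known}(d). If $[zau]$, then $[zuz']$ gives $z'\in\ov{au}$, and $[uzu']$ gives $z\in I(a,u')$. The case $[auz]$ is symmetric. Therefore
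\begin{equation}\label{eq.F}
I(a,u)\cap F=\{z\in F: z\in\ov{au},\ z'\notin\ov{au}\}.
\end{equation}

From every two of the $\gamma$-pairs, select points $a$ and $u$, one from each, so that $I(a,u)\cap F\ne\emptyset$ if this is possible. If it is not possible, then the preceding paragraph shows that $\ov{au}\cap F=\{a,a',u,u'\}$, so no other selected pair generates $\ov{au}$. Suppose that two selected pairs whose interiors meet $F$ generate the same line. They are regular, and by (\ref{eq.F}) their interiors contain the same points of $F$. But by Lemma~\ref{lem.chains}(a), an end of one lies in the interior of the other, a contradiction.
\end{proof}

\begin{lem}\label{lem.triples}
\begin{enumerate}[(a)]
\item At most $nmk^2$ collinear triples have a regular outer pair.
\item There are at most $nm(2k+4\sqrt m)$ triples $(p,q,u)$ such that $[pqu]$ and $\{p,q\}$ is an edge.
\item For a given point $q$ and a given line $L$, at most two of the triples in (b) are such that $\{p,u\}$ is a regular pair that generates $L$ and does not extend past $u$.
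\end{enumerate}
\end{lem}

\begin{proof}
Fix the middle point $q$ and the line $L$ generated by the outer pair, and consider the two chains given by Lemma~\ref{lem.chains}(b). They leave at most $k^2$ regular outer pairs, which proves (a).

If the outer pair $\{p,u\}$ is regular and $\{p,q\}$ is an edge, then $p$ is the least element of one chain and $u$ belongs to the other. This leaves at most $2k$ triples. By Lemma~\ref{lem.sqrt}(b), $\gamma$-pairs contribute at most $4\sqrt m$ more, and (b) follows.

Finally, suppose that two regular outer pairs $\{p,u\}$ and $\{p,u'\}$ have the same $p$. We may assume $u\prc_qu'$. Then $[pquu']$, so $\{p,u\}$ extends past $u$. This proves (c).
\end{proof}

\section{The lower bound for pseudometric betweennesses}\label{sect.pmb}

A \emph{coincidence} in a set of pairs is an ordered pair $(e,f)$ of its members, possibly equal, that generate the same line. By the Cauchy--Schwarz inequality,
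\begin{equation}\label{eq.cs}
\text{a set of $N$ pairs has at least $N^2/m$ coincidences.}
\end{equation}
The terms $n^{3/2}/k$ and $n^2/k^2$ in our theorems both come from the following lemma.

\begin{lem}\label{lem.regular}
The number of regular pairs is $O(mk\sqrt n+nk\sqrt m)$.
\end{lem}

\begin{proof}
Let $\mathcal R_2$ be the set of regular pairs that extend past each of their two ends, and let $\mathcal R_1$ be the set of all other regular pairs. By (\ref{eq.cs}), it suffices to show that each of these sets has $O(nmk^2+n^2k^2)$ coincidences.

\begin{claim}
$\mathcal R_1$ has $O(nmk^2+n^2)$ coincidences.
\end{claim}

\begin{proofclaim}
Write each $f\in\mathcal R_1$ as $\{p,q\}$ so that it does not extend past $q$, and let $u(f)$ be a $\prc_p$-minimal point of $I(p,q)$. Then $\{p,u(f)\}$ is an edge. By Lemma~\ref{lem.triples}(c), the point $u(f)$ and the line generated by $f$ leave at most two choices for $f$.

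By symmetry, it is enough to count the coincidences $(e,f)$ in which $e\ne f$ and $e$ is not nested inside $f$. Put $u=u(f)$. We show that either $u\in e$, or $e\cup\{u\}$ is a collinear triple with a regular outer pair. Lemma~\ref{lem.triples}(a) then leaves $O(nmk^2+n^2)$ choices for $(e,u)$, and each of them comes from at most two coincidences.

The assertion is clear if $u$ is in $e$ or in its interior, and this includes the case that $f$ is nested inside $e$. Otherwise $e$ and $f$ are crossing or consecutive. Write $e=\{a,b\}$ and $f=\{c,d\}$, where $a$ and $d$ are the ends of the geodesic $e\cup f$. Then $[acud]$. The smaller of $b$ and $c$ under $\prc_a$ is a common lower bound of $b$ and $u$, so $[uab]$ fails. As $u\in\ov{ab}$, we must have $[abu]$. The pair $\{a,u\}$ is regular, because $b\in I(a,u)$ and $d\in O(a,u)$.
\end{proofclaim}

For each $\{p,q\}\in\mathcal R_2$, fix two regular pairs $\{p^-,q\}$ and $\{p,q^+\}$ that generate $\ov{pq}$ and satisfy $[p^-pq]$ and $[pqq^+]$. We call them its \emph{extensions}. The point $q$ is an end of the first extension, which has $p$ in its interior. So Lemma~\ref{lem.chains}(b) shows that
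\begin{equation}\label{eq.deg}
\text{a given point is in at most $2k$ pairs of $\mathcal R_2$ that generate a given line.}
\end{equation}
Call a coincidence in $\mathcal R_2$ \emph{close} if an end of one of its pairs lies in the interior of an extension of the other.

\begin{claim}
There are $O(n^2k^2)$ close coincidences.
\end{claim}

\begin{proofclaim}
Choose a pair $f$ and an end $v$ of $f$. This determines the line. If $v$ is in the interior of an extension of $e$, then the end that this extension shares with $e$ lies in one of the two chains at $v$. There are at most $2k$ choices for that end, and then at most $2k$ choices for $e$, by (\ref{eq.deg}).
\end{proofclaim}

Now let $(e,f)$ be a coincidence in $\mathcal R_2$ that is not close. Then $e$ and $f$ are disjoint, and neither has an end in the interior of the other. So we can write $e=\{p,q\}$ and $f=\{p',q'\}$ with $[pqp'q']$. The extension $\{p^-,q\}$ of $e$ is $\alpha$-related to $f$, and has no end of $f$ in its interior. Its end $q$ is neither in $f$ nor in the interior of $f$. Hence these two pairs are consecutive. Inserting $p$ gives a geodesic that contains $p,q,p',q'$ in this order, so
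\begin{equation}\label{eq.five}
[p^-pqp'q'].
\end{equation}

\begin{claim}\label{cl.cut}
Every $z\in I(p,p')$ is comparable with $q$ under $\prc_p$.
\end{claim}

\begin{proofclaim}
Since $[pzp'q']$, we have $z\in\ov{p'q'}=\ov{pq}=\ov{qp^-}$. If the claim fails, then $[qpz]$, and Fact~\ref{fact}(d) shows that $z$ and $p^-$ are comparable under $\prc_p$. But $z\prc_pp'$, so they are opposite at $p$ by (\ref{eq.five}) and Fact~\ref{fact}(c).
\end{proofclaim}

Fix $p$ and $p'$. Every possible $q$ lies in $I(p,p')$, so by Claim~\ref{cl.cut} the possible points $q$ form a chain. There are at most $k$ of them. Each determines the line, and then (\ref{eq.deg}) leaves at most $2k$ choices for $q'$. So at most $2n^2k^2$ coincidences in $\mathcal R_2$ are not close.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm.pmb}]
Since $\binom n2\ge n^2/4$, one of the three kinds of pairs has at least $n^2/12$ members. If the $\gamma$-pairs do, then Lemma~\ref{lem.sqrt}(b) gives $n^2=O(m^{3/2})$. If the regular pairs do, we apply Lemma~\ref{lem.regular}. In both cases
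\begin{equation}\label{eq.nonedge}
m=\Omega\bigl(\min\{n^{4/3},\ n^{3/2}/k,\ n^2/k^2\}\bigr).
\end{equation}

Suppose that there are at least $n^2/12$ edges. Two distinct edges $e$ and $f$ that generate the same line are consecutive or $\beta$-related. Either way, we can write $e=\{p,q\}$ and find $u\in f$ with $[pqu]$. By Lemma~\ref{lem.sqrt}(a), the triple $(p,q,u)$ leaves at most $2\sqrt m$ choices for $f$. Now (\ref{eq.cs}) and Lemma~\ref{lem.triples}(b) give
\[
n^4/m=O\bigl(n^2+nm^{3/2}(k+\sqrt m)\bigr),
\]
and so $m=\Omega(\min\{n,\ n^{6/5}k^{-2/5}\})$.

Both $n^{3/2}/k$ and $n^{6/5}k^{-2/5}$ are weighted geometric means of $n$ and $n^2/k^2$, and the theorem follows.
\end{proof}

\section{The lower bound for metric spaces}\label{sect.metric}

In view of (\ref{eq.nonedge}), only the case of many edges needs more work. There we lost a factor $\sqrt m$ when choosing the edge $f$ at the point $u$. Lemma~\ref{lem.consecutive} removes this loss for consecutive edges. For $\beta$-related edges, all candidates for $f$ have the same length, and Lemma~\ref{lem.fans} shows that there are usually far fewer than $\sqrt m$ of them when $m$ is close to $n$.

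\begin{lem}\label{lem.consecutive}
There are $O(nm(k+\sqrt m))$ geodesics $(p,q,u,v)$ such that $\{p,q\}$ and $\{u,v\}$ are edges that generate the same line.
\end{lem}

\begin{proof}
In such a geodesic, the pair $\{p,u\}$ is regular. Let $S(p,q,u)$ be the set of all points that can follow $p,q,u$ in one of the geodesics being counted. It has at most $2\sqrt m$ elements, and they are $\prc_u$-minimal.

By Lemma~\ref{lem.triples}(b), there are $O(nm(k+\sqrt m))$ geodesics with $|S(p,q,u)|=1$. By Lemma~\ref{lem.triples}(c), there are at most $4nm\sqrt m$ in which $\{p,u\}$ does not extend past $u$.

Consider one of the remaining geodesics. There is a point $u^+$ with $[puu^+]$ and $\ov{pu^+}=\ov{pu}$. By Fact~\ref{fact}(d), every element of $S(p,q,u)$ is comparable with $u^+$ under $\prc_u$. Since there are at least two elements and all are minimal, they are strictly below $u^+$. Thus $[puvu^+]$, and $\{p,v\}$ is regular.

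We claim that $q$ and the line $\ov{pv}$ leave at most two choices for $(p,v)$. By Lemma~\ref{lem.chains}(b), $p$ is the least element of one of two chains, and $v$ lies in the other. Suppose that $(p,q,u_1,v_1)$ and $(p,q,u_2,v_2)$ are remaining geodesics with $\ov{pv_1}=\ov{pv_2}$ and $[qv_1v_2]$. As $u_2\in\ov{pv_1}$, Fact~\ref{fact}(d) shows that $u_2$ and $v_1$ are comparable under $\prc_q$. Since $\{u_2,v_2\}$ is an edge, we must have $v_1\prc_qu_2$. Take $v'\in S(p,q,u_2)\sm\{v_2\}$. Then $[pv_1v']$, so $v'\in\ov{pv_2}$. By Fact~\ref{fact}(d) again, $v'$ and $v_2$ are comparable under $\prc_{u_2}$. This contradicts their minimality and proves the claim.

So there are at most $2nm$ choices for $(p,q,v)$, and each leaves at most $2\sqrt m$ choices for $u$.
\end{proof}

From now on, the betweenness is that of a metric space $(V,\rho)$. In a parallelogram, opposite sides then have equal lengths, and so do the diagonals \cite[Lemma~6.9]{ACHKS}.

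\begin{defi}
A {\em fan at $x$} is a maximal set of edges containing $x$ that have the same length and generate the same line.
\end{defi}

Here is the idea of the next proof. Within one fan at $x$, the pairs of ends other than $x$ generate distinct lines. If there are many large fans, then many of these lines are shared between fans, and each shared line gives a parallelogram. For a fixed fan, the sides of these parallelograms generate many further lines.

\begin{lem}\label{lem.fans}
Let $x$ be a point and $\Delta\ge2$ an integer. The fans at $x$ with at least $\Delta$ edges contain at most $144\,m^2\Delta^{-5/2}$ edges in total.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.sqrt}(a), we may assume $\Delta\le2\sqrt m$. From the ends other than $x$ of each such fan, form as many disjoint sets of size $\Delta$ as possible. We call these sets \emph{groups}. Let $w$ be the total number of points in the groups. Then the fans contain at most $2w$ edges.

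Call a pair \emph{inner} if it is contained in a group. The points of a group are at a common distance $\ell$ from $x$ and at distance $2\ell$ from each other. So the inner pairs of one group generate distinct lines. Every inner pair has $x$ in its interior, and both its ends are $\prc_x$-minimal. Hence two inner pairs cannot be $\beta$-related, nor $\alpha$-related by Lemma~\ref{lem.chains}(a). So distinct inner pairs that generate the same line are $\gamma$-related.

Fix a group $Y$, at distance $\ell$ from $x$. A \emph{partner} is an inner pair $\{a,b\}$ that is $\gamma$-related to some $\{y,y'\}\subseteq Y$. It lies in another group, and that group is also at distance $\ell$ from $x$, because $\rho(a,b)=\rho(y,y')$. Thus all distances among the points of $Y$ and of its partners are at most $2\ell$. Consequently, among these points,
\begin{equation}\label{eq.diam}
\text{if a collinear triple contains a pair at distance $2\ell$, then that pair is its outer pair.}
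\end{equation}
In particular, no collinear triple contains two such pairs.

If $\{a,b\}$ is a partner of $\{y,y'\}\subseteq Y$ and $\rho(y,a)\ge\ell$, we call $\{y,a\}$ a \emph{long side}. Note that $\rho(y,a)<2\ell$. In the next two claims, $y,y',a,b$ are as just described, and $\{z,c\}$ is a long side with $z\in Y$ and $\ov{zc}=\ov{ya}$. This line contains $y,y',a$ and $b$.

\begin{claim}
$z\in\{y,y'\}$.
\end{claim}

\begin{proofclaim}
Suppose not. By (\ref{eq.diam}) we have $[yaz]$, and we also have $[yay']$. So $\rho(a,z)$ and $\rho(a,y')$ are at most $\ell$, and since $\rho(z,y')=2\ell$, both equal $\ell$. In the same way, $[zcy]$ and $[zcy']$ show that $c$ is at distance $\ell$ from each of $y$, $y'$ and $z$. Hence $c\in\ov{yy'}=\ov{ab}$, whereas $z\notin\ov{yy'}=\ov{ab}$.

Both $a$ and $b$ lie in $\ov{zc}$, so $c\in\{a,b\}$ would give $z\in\ov{ab}$. Thus $c\notin\{a,b\}$. The triple $\{a,c,z\}$ is collinear and $\rho(a,z)=\rho(c,z)=\ell$, so $\rho(a,c)=2\ell$. Now the collinear triple $\{a,b,c\}$ contradicts (\ref{eq.diam}).
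\end{proofclaim}

\begin{claim}
If $z=y$, then $c\in\{a,b\}$.
\end{claim}

\begin{proofclaim}
Let $c\ne a$, so that $\{y,a,c\}$ is collinear. If $[ayc]$, then $\rho(a,c)=2\ell$. Also $y'\in\ov{yc}$, so $c\in\ov{yy'}=\ov{ab}$, and (\ref{eq.diam}) gives $c=b$.

It remains to exclude $[yac]$, since $[yca]$ is then excluded by exchanging the two long sides. Assume $[yac]$. As $[ayb]$, we have $b\ne c$, and $\{y,b,c\}$ is collinear. If $[byc]$, then $[byac]$ and $\rho(b,c)>2\ell$. If $[ycb]$, then $[yab]$. Both are impossible, so $[ybc]$. Then
\[
2\rho(y,c)=\rho(y,a)+\rho(a,c)+\rho(y,b)+\rho(b,c)\ge2\rho(a,b)=4\ell,
\]
although the long side $\{y,c\}$ is shorter than $2\ell$.
\end{proofclaim}

By these two claims, each line is generated by at most four long sides. So there are at most $4m$ long sides.

\begin{claim}\label{cl.partners}
$Y$ has at most $3m\sqrt\Delta$ partners.
\end{claim}

\begin{proofclaim}
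Consider a point $a$ that belongs to $P(a)\ge1$ partners, and note that $P(a)<\Delta$. These partners generate distinct lines, so they are related to $P(a)$ distinct pairs of $Y$. Those pairs cover $t\ge\max\{2,\sqrt{2P(a)}\}$ points of $Y$. At most one point of $Y$ is at distance less than $\ell$ from $a$. So the number of long sides containing $a$ is at least
\[
t-1\ \ge\ t/2\ \ge\ \sqrt{P(a)/2}\ \ge\ P(a)/\sqrt{2\Delta}.
\]
Hence the number of partners is $\frac12\sum_aP(a)\le2m\sqrt{2\Delta}$.
\end{proofclaim}

There are $w/\Delta$ groups, and the number of inner pairs is between $w\Delta/4$ and $w\Delta/2$. By (\ref{eq.cs}) and Claim~\ref{cl.partners},
\[
\frac{w^2\Delta^2}{16m}\le\frac{w\Delta}{2}+\frac{3wm}{\sqrt\Delta}.
\]
Since $\Delta\le2\sqrt m$, this gives $w\le8m\Delta^{-1}+48m^2\Delta^{-5/2}\le72m^2\Delta^{-5/2}$.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm.main}]
For $k\ge\sqrt n$, the result is contained in Theorem~\ref{thm.pmb}. Let $k<\sqrt n$. Then Theorem~\ref{thm.pmb} gives $m=\Omega(n)$, so $k=O(\sqrt m)$. By (\ref{eq.nonedge}), we may assume that there are at least $n^2/12$ edges.

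Let $\Delta\ge2$ be the least integer with $144\,m^2\Delta^{-5/2}\le n/24$. Then $\Delta=O((m^2/n)^{2/5})$. Discard every edge that lies in a fan of size at least $\Delta$ at one of its ends. By Lemma~\ref{lem.fans}, at least $n^2/24$ edges remain. We count the coincidences $(e,f)$ among them.

\emph{Case 1: $e$ and $f$ have a common point.} By Lemma~\ref{lem.sqrt}(a), there are $O(n^2\sqrt m)=O(nm^{3/2})$ of these.

\emph{Case 2: $e$ and $f$ are disjoint and consecutive.} By Lemma~\ref{lem.consecutive}, there are $O(nm^{3/2})$ of these.

\emph{Case 3: $e$ and $f$ are $\beta$-related.} Write $e=\{p,q\}$ and $f=\{u,v\}$, where $(p,q,u,v)$ is a parallelogram. By Lemma~\ref{lem.triples}(b), there are $O(nm^{3/2})$ choices for $(p,q,u)$. The edge $f$ has the same length and the same line as $e$, so its fan at $u$ is determined. As $f$ was not discarded, that fan has fewer than $\Delta$ edges. So there are $O(nm^{3/2}\Delta)$ of these.

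It follows from (\ref{eq.cs}) that
\[
n^4/m=O(nm^{3/2}\Delta)=O(n^{3/5}m^{23/10}),
\]
that is, $m=\Omega(n^{34/33})$.
\end{proof}

\begin{cor}\label{cor.cover}
Let $0<\varepsilon<1$ and let $n$ be large in terms of $\varepsilon$. In a metric space with $n$ points and at most $n$ lines, all but at most $\varepsilon n$ points can be covered by $O(\sqrt{n/\varepsilon})$ geodesics.
\end{cor}

\begin{proof}
The lines of a subspace are traces of lines of the whole space, so every subspace has at most $n$ lines. Consider a subspace with $s\ge\varepsilon n$ points. For large $n$, the term $s^{34/33}$ in Theorem~\ref{thm.main} exceeds any constant multiple of $n$. So the subspace has a geodesic whose size is
$\Omega(\min\{s^{3/2}/n,\ s/\sqrt n\})=\Omega(s^{3/2}/n)$.

Remove a largest geodesic repeatedly, until at most $\varepsilon n$ points are left. Going from $s$ points to $s/2$ points takes $O(n/\sqrt s)$ steps. Summing over $s=n,n/2,n/4,\dots$ down to $\varepsilon n$ gives the bound.
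\end{proof}

\section{Metric spaces with few lines}\label{sect.eg}

One family of spaces shows that the second and third terms in Theorem~\ref{thm.main} are both needed.

\begin{eg}\label{eg}
Let $3\le k\le n$ and $h=\lfloor(k-1)/2\rfloor$, and let $r$ and $s$ be positive integers. The points are the triples $(a,i,t)$ of integers with $1\le a\le s$, $1\le i\le r$ and $1\le t\le h$. The distance between $(a,i,t)$ and $(a',i',t')$, where $a\le a'$, is
\[
\begin{cases}
|t-t'| & \text{if } a=a' \text{ and } i=i',\\
2(s-a)h+t+t' & \text{if } a=a' \text{ and } i\ne i',\\
(s-a)h+t & \text{if } a<a'.
\end{cases}
\]
\end{eg}

Let $B_a$ be the set of points with first coordinate $a$. It lies on the $r$ legs of a weighted star, and any single point of a later set $B_{a'}$ can serve as the centre of this star.

Consider three points, and let $a$ be the least of their first coordinates. If at least two of them are in $B_a$, then all three lie in that star. They are then collinear unless they are on three different legs. If only one is in $B_a$, then it has the same distance, greater than $(s-a)h$, to the other two, and those two are at most $2(s-a)h$ apart. Such a triple satisfies all triangle inequalities strictly.

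So we have a metric space. A geodesic consists of points from at most two legs of one $B_a$, together with at most one later point. It therefore has at most $2h+1\le k$ points. If $x\in B_a$ and $y$ is in a later set, then $\ov{xy}=B_a\cup\{y\}$. The line generated by two points of $B_a$ depends only on their legs. Hence there are at most $(s-1)srh+sr^2$ lines.

We make two choices of the parameters, and in each case delete points until exactly $n$ are left.
\begin{itemize}
\item With $s=1$ and $r=\lceil n/h\rceil$, there are $O(n^2/k^2)$ lines. This is less than $n$ once $k$ is a large enough multiple of $\sqrt n$. These spaces have a universal line when some leg keeps two points.
\item For $k\le\sqrt n$, take $s=\lceil\sqrt n/h\rceil$ and $r=\lceil\sqrt n\rceil$. Then there are $O(n^{3/2}/k)$ lines. Replacing one point by a point at the same large distance from all the others adds fewer than $n$ lines, so the bound is also attained without a universal line.
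\end{itemize}
Since $n^{3/2}/k\le n^{34/33}$ exactly when $k\ge n^{31/66}$, Theorem~\ref{thm.main} is best possible in the range claimed.

For small $k$, the complete multipartite graphs of Chiniforooshan and Chv\'atal \cite{ChC} do better. They have $O(n^{4/3})$ lines and no geodesic with more than three points. The estimate (\ref{eq.nonedge}) matches all three constructions, and our proof is lossy only when many pairs are edges. This suggests the following strengthening of \cite[Conjecture~1.3]{ACHKS}.

\begin{conj}
Theorem~\ref{thm.main} remains true with $n^{4/3}$ in place of $n^{34/33}$.
\end{conj}

\end{document}
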